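\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}

\title{The Twice-Repeated All-Pay Auction with Disclosed Bids and Arbitrary Type Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bidders with persistent, independent private values meet in two successive all-pay auctions, and the first-round bids are made public. Earlier solutions of this signaling game cover two-point value distributions. This paper proves that a perfect Bayesian equilibrium exists for arbitrary, possibly asymmetric distributions, and that all equilibria share one form. No refinement of off-path beliefs is used. Symmetric equilibria correspond exactly to a family of copulas that link a bidder's ranks in the two rounds. In each of them almost every type randomizes, the weaker bidder never wins both rounds, and the rounds have different winners with probability at most one half, a sharp bound. The same method establishes the existence and the form of symmetric equilibrium in the two-round elimination contest with disclosed bids, where symmetric separating equilibria are known not to exist.
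\end{abstract}

\section{Introduction}

This paper concerns rivals who meet twice, so that what each spends in the first contest tells the other how hard the second will be. The basic model is an all-pay auction played twice by two bidders with persistent private values, with the first-round bids disclosed. Its analysis has stopped at two types. \citet{munster} considers bidders who either value the prize or do not, and \citet{kubitz} solves the game for ex ante identical bidders with two ability levels. With a continuum of types the central result is negative: in the closely related elimination contest, \citet{zhangwang} show that disclosure of bids rules out a symmetric separating equilibrium. To my knowledge, it has remained open whether either game has an equilibrium with a continuum of types, and what such an equilibrium looks like.

Theorem~\ref{th:main} answers both questions for the repeated auction. An equilibrium exists for any two bounded value distributions without mass at zero, whether continuous, discrete, singular or mixed. In every equilibrium the first-round bids fill an interval, no positive bid is an atom, and the belief that follows a positive bid is given by one formula. For symmetric bidders, Theorem~\ref{th:sym} turns this formula into a necessary and sufficient condition on two monotone functions of one variable.

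The starting point is the static solution of \citet{ding}, which applies to arbitrary beliefs and hence to every continuation game. After a change of variable, it implies that a bidder's continuation payoff is \emph{linear} in a function that represents the belief about his opponent. He can therefore act as if he faced a single average opponent. His first-round bid selects a menu of winning probabilities and payments, and in equilibrium all the menus he uses are pieces of one convex payment schedule.

The obstacle is the freedom of off-path beliefs. Appearing strong discourages weak opponents and provokes strong ones, so different types fear different beliefs. The key step, Lemma~\ref{lem:key}, finds the lowest bid at which \emph{some} belief keeps \emph{all} types from deviating, and shows that every bid actually used is exactly at this limit. No threat is then left to support a mass point at a positive bid. The same lemma gives existence. Limits of finite signaling games can carry information that is no longer contained in the actions, which is why continuous signaling games may lack equilibria \citep{manelli}. Here the lemma shows that, in the limit, the bid determines all the information that affects payoffs.

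The closest work is \citet{kubitz}. With two types he finds partial pooling, beliefs that increase with the first bid, and upsets. He also proves that the symmetric equilibrium is unique, and he allows convex costs. The present paper keeps costs linear and does not settle uniqueness, but it removes the restrictions on the number of types and on symmetry. \citet{horner} allow a continuum of values in a different game, where one bidder makes an opening bid that the other must cover before an all-pay auction is played. Bluffing, sandbagging and randomization by a whole range of types already appear there. The search for the most penalizing belief goes back to \citet{zheng}, who needs to deter only the highest type. The change of variable used below occurs in the comparative statics proofs of \citet{ding}.

Section~\ref{sec:eq} states the equilibrium results. Section~\ref{sec:app} applies them to the pattern of wins, to revenue, and to elimination contests. Section~\ref{sec:con} concludes, and the Appendix contains the proofs omitted from the text.

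\section{The Equilibrium}\label{sec:eq}

The values $v_1,v_2$ are drawn once and independently from $F_1,F_2$. The support $K_i$ of $F_i$ lies in $[0,\bar v]$, and $F_i(0)=0$. Round one awards a prize worth $\delta v_i$ to bidder $i$, where $\delta>0$, and round two awards a prize worth $v_i$. In each round both bidders pay their nonnegative bids, the higher bid wins, and a fair coin resolves ties. First-round bids are announced before round two. The opponent of $i$ is denoted by $j$.

A (perfect Bayesian) \emph{equilibrium} specifies for each bidder a joint distribution of value and first-round bid, with marginals $F_i$ and $G_i$, and a measurable family $(\mu_{i,b})_{b\ge0}$ of probability measures on $K_i\setminus\{0\}$. Here $\mu_{i,b}$ is the belief about $v_i$ after $i$ bids $b$. There are three requirements. First, $\mu_{i,b}$ is a version of the conditional distribution of $v_i$ given $b$. Second, after every pair $(b_1,b_2)$, on or off the path, second-round play is a Bayesian Nash equilibrium for the beliefs $(\mu_{1,b_1},\mu_{2,b_2})$. Third, the first-round bid is almost surely optimal, with continuation payoffs evaluated by the supremum over second-round bids.\footnote{A supremum is needed because a bidder who has deviated may wish to bid just above an atom at zero.} An equilibrium is \emph{symmetric} if both bidders have the same joint distribution and the same family of beliefs.

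We represent beliefs by functions. A \emph{profile} is a nonincreasing function $u:(0,\infty)\to[0,\bar v]$ with $\int u\le1$, identified up to null sets. It is \emph{full} if $\int u=1$, and its length is $T(u)=\Leb\{u>0\}$. A profile defines a measure $\mu_u$ on $(0,\bar v]$ by
\[
\int g\,d\mu_u=\int_0^\infty g(u(s))\,u(s)\,ds .
\]
Every measure $\mu$ on $(0,\bar v]$ of mass at most one comes from exactly one profile, namely the one with
\begin{equation}\label{eq:S}
\Leb\{s:u(s)>y\}=S_\mu(y):=\int_{(y,\bar v]}\frac{\mu(dv)}{v},\qquad y>0 .
\end{equation}
Probability measures correspond to full profiles, and adding mass raises the profile. We may think of a bidder as drawing a \emph{position} $s$ with density $u$ and having value $u(s)$. Low positions are strong.

\begin{lemma}\label{lem:static}
Suppose the second-round beliefs about a bidder and his opponent have full profiles $u$ and $\tilde u$.
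\begin{itemize}
\item[\textup{(i)}] In equilibrium, either bidder at position $s$ bids $\beta(s)=\int_s^\infty u\tilde u$, and the lower position wins almost surely.
\item[\textup{(ii)}] If the bidder's true value is any $v\ge0$, his continuation payoff is $\int_0^\infty(v-u)^+\,\tilde u$.
\end{itemize}
\end{lemma}

Part (i) restates Theorem~1 of \citet{ding}; see Appendix~\ref{app:static}. The payoff in (ii) is linear in $\tilde u$. Let $u_{j,b}$ be the profile of $\mu_{j,b}$, and define the \emph{average opponent} by
\[
a_j(s)=\int u_{j,b}(s)\,dG_j(b),\qquad x_j(s)=\int_s^\infty a_j .
\]
Then $a_j$ is a full profile, and $x_j(s)$ is the probability that $j$'s position exceeds $s$.

For the moment drop the indices, fix a full profile $a$ with tail integral $x$, and write $\bar T=T(a)$. Suppose a bid $b$ wins round one with probability $z$ and induces the profile $u$. Since $v-u(s)$ is nondecreasing in $s$, type $v$ obtains
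\begin{equation}\label{eq:pi}
\pi(v;b,z,u)=\delta zv-b+\int_0^\infty(v-u)^+a
=\max_{s\in[0,\infty]}\Big\{v\big(\delta z+x(s)\big)-b-\int_s^\infty ua\Big\}.
\end{equation}
Fix also a compact set $K\subseteq[0,\bar v]$ and a continuous function $\Pi:K\to\mathbb R_+$, to be read as the equilibrium payoff. Define the \emph{payment schedule}
\[
P(w)=\max_{v\in K}\{vw-\Pi(v)\},
\]
and let $V(w)\in K$ be the largest maximizer. The function $P$ is convex and nondecreasing, and $V$ is its right derivative. The argument $w$ is a total expected prize, such as $\delta z+x(s)$.

Call a triple $(b,z,u)$, with $b\in\mathbb R$, $z\in[0,1]$ and $u$ a profile, \emph{deterring} if $\pi(\,\cdot\,;b,z,u)\le\Pi$ on $K$. By \eqref{eq:pi}, this is equivalent to
\begin{equation}\label{eq:det}
b+\int_s^\infty ua\ \ge\ P\big(\delta z+x(s)\big)\qquad\text{for all }s\in[0,\infty].
\end{equation}
Call the triple \emph{tight} if, in addition, $\mu_u$ is a probability measure on $K$ and $\pi=\Pi$ holds $\mu_u$-almost everywhere. In equilibrium every bid gives a deterring triple, and almost every bid that is used gives a tight one. Finally, set
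\begin{align*}
\tau(z)&=\sup\Big\{t<\bar T:\int_0^tV(\delta z+x(s))\,ds<1\Big\},
&\omega(z)&=\delta z+x(\tau(z)),\\
u^*_z(s)&=V(\delta z+x(s))\,\one\{s<\tau(z)\},
&B(z)&=P(\omega(z)).
\end{align*}

\begin{lemma}[Cheapest deterrence]\label{lem:key}\leavevmode
\begin{itemize}
\item[\textup{(i)}] The triple $(B(z),z,u_z^*)$ is deterring, and every deterring triple $(b,z,u)$ has $b\ge B(z)$. The function $B$ is continuous and nondecreasing.
\item[\textup{(ii)}] If $(b,z,u)$ is tight, then $b=B(z)$, $\tau(z)=\min\{T(u),\bar T\}$, and $u=u_z^*$ on $(0,\bar T)$. For almost every $s\in(\bar T,T(u))$, $u(s)\in\partial P(\delta z)$. Moreover, $V>0$ on $(\omega(z),\infty)$, and $B$ is strictly increasing on $[z,1]$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:key}. Given an equilibrium, let $\Pi_i(v)$ be the supremum of type $v$'s payoff over all bids, and let $P_i,V_i,B_i$ be built from $(K_i,\Pi_i,a_j)$.

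\begin{theo}\label{th:main}
For all $F_1,F_2$ and $\delta>0$ an equilibrium exists, and a symmetric one exists if $F_1=F_2$. Every equilibrium has the following properties.
\begin{itemize}
\item[\textup{(i)}] $G_1$ and $G_2$ have the same support $[0,\bar b]$, with $\bar b>0$. Neither has an atom at a positive bid, and at most one has an atom at zero.
\item[\textup{(ii)}] For $G_i$-almost every $b>0$, the belief about bidder $i$ has the profile
\begin{equation}\label{eq:belief}
u_{i,b}(s)=V_i\big(\delta G_j(b)+x_j(s)\big)\,\one\{s<T_{i,b}\},
\end{equation}
where $T_{i,b}$ is the smallest cutoff that makes this profile full. The bid satisfies
\begin{equation}\label{eq:bid}
b=P_i\big(\delta G_j(b)+x_j(T_{i,b})\big).
\end{equation}
\item[\textup{(iii)}] The beliefs in \eqref{eq:belief} increase with $b$ in first-order stochastic dominance.
\end{itemize}
\end{theo}

The proof is in Appendix~\ref{app:main}, and the idea is as follows. A type who randomizes must obtain the same total expected prize from each of his bids, because that prize is the slope of $\Pi_i$ at his value. So the type who wins round one with probability $G_j(b)$ and round two with probability $x_j(s)$ must be $V_i(\delta G_j(b)+x_j(s))$. This is \eqref{eq:belief}. The weakest type who bids $b$ pays nothing in round two, so $b$ is his entire payment. This is \eqref{eq:bid}. Lemma~\ref{lem:key} then gives $b\ge B_i(G_j(b))$ at all bids, with equality at bids that are used, and this leaves no room for gaps or for atoms at positive bids.

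For symmetric bidders the objects in Theorem~\ref{th:main} satisfy a closed system. Let $F_1=F_2=F$, with support $K$. Consider nondecreasing functions $V:[0,1+\delta]\to K$ and $\xi:[0,1]\to[0,1)$, and put
\begin{equation}\label{eq:copula}
A(x)=\int_0^1V(\delta z+x)\,\one\{x>\xi(z)\}\,dz,\qquad
c(z,x)=\frac{V(\delta z+x)\,\one\{x>\xi(z)\}}{A(x)} .
\end{equation}
Call $(V,\xi)$ a \emph{solution} if $A>0$ on $(0,1]$ and
\begin{itemize}
\item[(C1)] $\int_0^1c(z,x)\,dx=1$ for almost every $z$;
\item[(C2)] $V(\delta Z+X)$ has distribution $F$ when $(Z,X)$ has density $c$ on $[0,1]^2$.
\end{itemize}
The $x$-marginal of $c$ is uniform by construction, so (C1) says that $c$ is a copula density.

\begin{theo}\label{th:sym}
The outcomes of symmetric equilibria are exactly those generated by solutions, as follows. The bidders independently draw $(Z,X)$ and $(\tilde Z,\tilde X)$ with density $c$. The bidder with $(Z,X)$ has value $V(\delta Z+X)$. His first-round and second-round bids are, respectively,
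\[
\int_0^{\delta Z+\xi(Z)}V(w)\,dw
\qquad\text{and}\qquad
\int_0^X\frac{V(\delta Z+x)\,V(\delta\tilde Z+x)}{A(x)}\,\one\{x>\max(\xi(Z),\xi(\tilde Z))\}\,dx .
\]
Almost surely, the higher $Z$ wins round one and the higher $X$ wins round two. The solution can be chosen with $\xi$ continuous, $\xi(0)=0$, and $V>0$ on $(0,1+\delta]$.
\end{theo}

The proof is in Appendix~\ref{app:sym}. A bidder's value fixes only the sum $\delta Z+X$ (or a range of sums, at an atom of $F$). He randomizes over how to divide this sum between the rounds. A high $Z$ with a low $X$ is a bluff, and a low $Z$ with a high $X$ is sandbagging.

\begin{coro}\label{cor:mix}
In every symmetric equilibrium, the first-round bid of $F$-almost every type has an atomless distribution.
\end{coro}
\begin{proof}
The pair $(Z,\delta Z+X)$ has a density, so $Z$ is atomless conditional on $\delta Z+X$. A mixture of atomless distributions is atomless, so the same holds conditional on $V(\delta Z+X)$. The bid is strictly increasing in $Z$.
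\end{proof}

\begin{eg}
Let $V(w)=e^{kw}$ with $k>0$, put $\kappa=k\delta$, and let
\[
\xi(z)=z-\frac{1-e^{-\kappa z}}{\kappa}.
\]
Let $\zeta(x)=\xi^{-1}(x)$ for $x\le\xi(1)$ and $\zeta(x)=1$ for larger $x$. Then $c(z,x)=\kappa e^{\kappa z}/(e^{\kappa\zeta(x)}-1)$ on $\{x>\xi(z)\}$, and
\[
\int_0^1c(z,x)\,dx=\kappa e^{\kappa z}\Big[\int_z^1\frac{\xi'(t)\,dt}{e^{\kappa t}-1}+\frac{1-\xi(1)}{e^\kappa-1}\Big]
=\kappa e^{\kappa z}\Big[\int_z^1e^{-\kappa t}dt+\frac{e^{-\kappa}}{\kappa}\Big]=1 .
\]
So $(V,\xi)$ is a solution for the atomless distribution $F$ of $e^{k(\delta Z+X)}$, whose support is $[1,e^{k(1+\delta)}]$. The first-round bid of rank $z$ is $(e^{k(\delta z+\xi(z))}-1)/k$. After this bid, the opponent's belief has support $[e^{k(\delta z+\xi(z))},e^{k(\delta z+1)}]$.
\end{eg}

\section{Applications}\label{sec:app}

The first two applications describe what all symmetric equilibria of the repeated auction have in common. The third carries the method over to elimination contests.

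\subsection{The Pattern of Wins}

Although bidders conceal their values, the outcomes obey restrictions that do not depend on the value distribution. Let $\rho=\min K/\max K$.

\begin{prop}\label{pr:wins}
Suppose $F$ is not a point mass. In every symmetric equilibrium:
\begin{itemize}
\item[\textup{(i)}] almost surely, a bidder with a strictly lower value than his opponent does not win both rounds;
\item[\textup{(ii)}] each round is won by a bidder with a strictly lower value with positive probability;
\item[\textup{(iii)}] the probability $q$ that the rounds have different winners satisfies $0<q<1/2$ and $q\ge\rho^2/2$.
\end{itemize}
\end{prop}

The proof is in Appendix~\ref{app:wins}. When $F$ is atomless, two wins therefore identify the stronger bidder with certainty. The bound $1/2$ is sharp, since $q\to1/2$ as $\rho\to1$. Without disclosure and with atomless $F$, the same bidder would win both rounds however close the values were.

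\subsection{Revenue and Disclosure}

If nothing is announced between the rounds, playing the static symmetric equilibrium in each round is an equilibrium. It is efficient and raises $(1+\delta)\E\min\{v_1,v_2\}$. Let $L_t$ be the indicator that the lower value wins round $t$ when bids are disclosed.

\begin{prop}
Suppose $F$ has a positive density $f$ on an interval, and $\psi(v)=v-(1-F(v))/f(v)$ is strictly increasing. In every symmetric equilibrium, disclosure lowers expected total bids by
\[
\E\big[\,|\psi(v_1)-\psi(v_2)|\,(\delta L_1+L_2)\big]>0 .
\]
\end{prop}
\begin{proof}
The equilibrium defines an incentive compatible mechanism. The proof of Theorem~\ref{th:sym} shows that $P(0)=0$, that is, $\min_K\Pi=0$, so the lowest type gets zero. By \citet{myerson}, expected revenue is $\delta$ times the expected $\psi$ of the first winner plus the expected $\psi$ of the second winner. The same formula applies without disclosure. Subtract, and use Proposition~\ref{pr:wins}(ii).
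\end{proof}

\subsection{Elimination Contests}

Consider two groups of $n\ge2$ contestants with values drawn independently from $F$, where $F$ is atomless with support $K\subseteq[0,\bar v]$. Each group holds an all-pay auction with uniform tie-breaking. The two winners then meet in an all-pay final for a single prize. This is a two-stage contest in the sense of \citet{moldovanu}, except that first-round bids are announced before the final. Equilibrium is defined as in Section~\ref{sec:eq}. \citet{zhangwang} show that with such disclosure there is no symmetric separating equilibrium. The next result shows what takes its place.

\begin{theo}\label{th:elim}
The elimination contest has a symmetric equilibrium. In every symmetric equilibrium the first-round bid distribution $G$ is atomless, with support $[0,\bar b]$. There are nondecreasing functions $V$ and $\xi$ such that a contestant's rank $Y=G(b)$ and his probability $X$ of winning the final, should he reach it, have the joint density
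\[
\frac{V(y^{n-1}x)\,\one\{x>\xi(y)\}}{A(x)},\qquad
A(x)=\int_0^1ny^{n-1}V(y^{n-1}x)\,\one\{x>\xi(y)\}\,dy .
\]
His value is $V(Y^{n-1}X)$, and his first-round bid is $\int_0^{Y^{n-1}\xi(Y)}V(w)\,dw$. Almost every type's first-round bid has an atomless distribution.
\end{theo}

Here $X$ is evaluated before the other finalist's bid is seen. The proof is in Appendix~\ref{app:elim}. The total expected prize is now the product $Y^{n-1}X$, and each type randomizes along a level curve of this product.

\section{Conclusion}\label{sec:con}

Two-round all-pay contests with disclosed bids have equilibria well beyond the two-type case, and those equilibria have a common structure. Each bidder faces one convex schedule for his total expected prize, and the belief after a bid is the one that reproduces a piece of that schedule. Off-path beliefs cannot alter this structure.

Two questions remain open. The first is uniqueness. Theorems~\ref{th:main} and~\ref{th:sym} show that (C1)--(C2) always have a solution, but they do not show that there is only one, nor do they give it in closed form in terms of $F$. The results of Section~\ref{sec:app} hold in every symmetric equilibrium and so do not depend on the answer. The second question concerns longer horizons. The argument uses the linearity of the last round's payoff in the opponent's profile, and no such property is known for a continuation game with two or more rounds.

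\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:static}}\label{app:static}

Let $Q,\tilde Q$ be the quantile functions of the two beliefs. Put $R(p)=\int_p^1dt/Q(t)$ and define $\tilde R$ likewise. Theorem~1 of \citet{ding} applies to any two bounded distributions without mass at zero. It states that an equilibrium exists, that each bidder's joint distribution of value and bid is the same in all equilibria, and that this distribution is generated by letting the uniform quantile $p$ bid
\[
\int_0^p\tilde Q\big(\tilde R^{-1}(R(t))\big)\,\one\{R(t)<\tilde R(0)\}\,dt ,
\]
and symmetrically for the opponent. With $s=R(p)$ we have $u(s)=Q(p)$ and $dp=-u(s)\,ds$, so this bid is $\beta(s)$.

Let $T_0=\min\{T(u),T(\tilde u)\}$. The function $\beta$ is continuous, strictly decreasing on $[0,T_0)$, and zero from $T_0$ on. The lower of the two positions is almost surely below $T_0$, so it wins. This proves (i).

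For $s<T_0$, the bid $\beta(s)$ wins with probability $\int_s^\infty\tilde u$ and gives type $v$ the payoff $h(s)=\int_s^\infty(v-u)\tilde u$. Bids above $\beta(0)$ are worse than $\beta(0)$. The zero bid gives at most $h(T_0)=\lim_{s\uparrow T_0}h(s)$, and $h(s)\le h(T_0)$ for $s>T_0$. Hence the supremum is $\max_{s\in[0,\infty]}h(s)$. This equals $\int(v-u)^+\tilde u$ because $v-u$ is nondecreasing. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Give the set $\mathcal U$ of profiles the topology of $L^1_{\rm loc}$ convergence. For bounded monotone functions this is the same as almost everywhere convergence.

\begin{lemma}\label{lem:top}
The space $\mathcal U$ is compact and metrizable. The payoff \eqref{eq:pi} is jointly continuous in $(v,b,z,u,a)$ as $a$ ranges over full profiles. If $g$ is continuous with compact support in $(0,\bar v]$, then $u\mapsto\int g\,d\mu_u$ is continuous.
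\end{lemma}
\begin{proof}
Compactness follows from Helly's theorem and Fatou's lemma. If full profiles $a_k$ converge to a full profile $a$, then $a_k\to a$ in $L^1$ by Scheff\'e's lemma. Continuity of \eqref{eq:pi} follows by dominated convergence. Finally, every profile satisfies $u(s)\le1/s$, so $g(u(s))$ vanishes outside a bounded interval that does not depend on $u$. Bounded convergence applies.
\end{proof}

In particular, a limit of deterring triples is deterring. Write $w(s)=\delta z+x(s)$, $\tau=\tau(z)$ and $u^*=u_z^*$. By definition, $u^*$ is a profile, and it is full if $\tau<\bar T$.

\emph{Proof of (i).} Since $P'=V$ and $x'=-a$ almost everywhere,
\begin{equation}\label{eq:star}
B(z)+\int_s^\infty u^*a=P\big(w(\min\{s,\tau\})\big)\ge P(w(s)).
\end{equation}
So $(B(z),z,u^*)$ satisfies \eqref{eq:det}.

Now let $(b,z,u)$ be deterring. If $\tau=\bar T$, then \eqref{eq:det} at $s=\infty$ gives $b\ge P(\delta z)=B(z)$. Suppose instead that $\tau<\bar T$ and $b<B(z)$, and let $D(s)=\int_s^\infty(u-u^*)a$. By \eqref{eq:det} and \eqref{eq:star}, $D\ge B(z)-b$ on $[0,\tau]$. Also $D\ge0$ on $[\tau,\infty]$, where $u^*$ vanishes. For $r>0$ the set $\{a<1/r\}$ is a half-line with left endpoint $s_r$, and $s_r=0$ for $r<1/\bar v$. On $(0,\bar T)$ we have $1/a(s)=\int_0^\infty\one\{a(s)<1/r\}\,dr$. Fubini's theorem gives
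\[
\int_0^{\bar T}(u-u^*)=\int_0^\infty D(s_r)\,dr\ \ge\ \frac{B(z)-b}{\bar v}>0 .
\]
This contradicts $\int u\le1=\int_0^{\bar T}u^*$. Hence $b\ge B(z)$.

Because $V$ is nondecreasing, $\tau(\cdot)$ is nonincreasing. So $\omega$ is strictly increasing and $B$ is nondecreasing. Let $z_k\downarrow z$ and $t<\tau(z)$. Since $V$ is right-continuous and bounded, $\int_0^tV(\delta z_k+x(s))\,ds<1$ for large $k$. Hence $\tau(z_k)\to\tau(z)$, and $B$ is right-continuous. If $z_k\uparrow z$, the triples $(B(z_k),z_k,u^*_{z_k})$ have a deterring limit point, so $B(z^-)\ge B(z)$. Thus $B$ is continuous.

\emph{Proof of (ii).} Let $T=T(u)$. For almost every $s<T$, the value $v=u(s)$ lies in $K$ and satisfies $\pi(v)=\Pi(v)$. For this $v$, the position $s$ attains the maximum in \eqref{eq:pi}. Therefore
\[
b+\int_s^\infty ua=vw(s)-\Pi(v)\le P(w(s)).
\]
By \eqref{eq:det}, equality holds. So $v$ is a maximizer in the definition of $P(w(s))$, and $u(s)\in\partial P(w(s))$. For $s>\bar T$ this reads $u(s)\in\partial P(\delta z)$.

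On $(0,\bar T)$ the function $w$ is strictly decreasing, and $P$ has at most countably many kinks. Hence $u(s)=V(w(s))$ for almost every $s<\min\{T,\bar T\}$. Since $\int_0^tu<1$ for $t<T$ and $\int_0^Tu=1$, it follows that $\tau=\min\{T,\bar T\}$ and $u=u^*$ on $(0,\bar T)$. Letting $s\uparrow T$ in the equality above gives $b=P(w(T))=B(z)$.

Finally, let $w'>\omega(z)=w(T)$. Some $s<T$ has $w(s)<w'$ and $u(s)\in\partial P(w(s))$. Then $V(w')\ge u(s)>0$. So $P$ is strictly increasing on $[\omega(z),\infty)$, and $B$ is strictly increasing on $[z,1]$. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

We first relax the definition of equilibrium, so that beliefs and winning probabilities need not be functions of the bid. A \emph{weak equilibrium} consists, for each $i$, of a continuous function $\Pi_i:K_i\to\mathbb R_+$ and a random triple $(b_i,z_i,u_i)$ with $b_i\ge0$. The two triples are independent. Let $G_i$ be the distribution of $b_i$, let $a_i=\E u_i$, and define tightness and $B_i$ from $(K_i,\Pi_i,a_j)$. The conditions are:
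\begin{itemize}
\item[(W1)] $\E\mu_{u_i}=F_i$;
\item[(W2)] almost surely, $(b_i,z_i,u_i)$ is tight and $z_i\le G_j(b_i)$;
\item[(W3)] $B_i(G_j(b))\le b$ for all $b\ge0$;
\item[(W4)] $\E z_1+\E z_2=1$.
\end{itemize}
By (W1), $u_i$ is almost surely full, and so $a_i$ is full.

Every equilibrium gives a weak equilibrium: take the first-round bid, its winning probability, and the profile it induces. Only (W3) needs comment. A bid $b'>b$ wins with probability at least $G_j(b)$ and gives a deterring triple, whatever belief follows it. Lemma~\ref{lem:key}(i) gives $b'\ge B_i(G_j(b))$, and we let $b'\downarrow b$.

\begin{lemma}\label{lem:struct}
In a weak equilibrium, $z_i=G_j(b_i)$ almost surely, Theorem~\ref{th:main}(i) holds, and $B_i(G_j(b))=b$ for all $b\in[0,\bar b]$.
\end{lemma}
\begin{proof}
If a tight triple had $z_i<G_j(b_i)$, Lemma~\ref{lem:key}(ii) would give $b_i=B_i(z_i)<B_i(G_j(b_i))$, contrary to (W3). So $z_i=G_j(b_i)$ almost surely. By (W4),
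\[
1=\E G_2(b_1)+\E G_1(b_2)=1+\Pr(b_1=b_2),
\]
so $G_1$ and $G_2$ have no common atom.

Call $b$ \emph{regular} for $i$ if some triple $(b,G_j(b),u)$ is tight. Regular bids are dense in the support of $G_i$ and satisfy $b=B_i(G_j(b))$. If $b_k\to b$, then $\limsup G_j(b_k)\le G_j(b)$. Together with (W3) and the continuity of $B_i$, this gives $B_i(G_j(b))=b$ on the whole support of $G_i$. Applying (W3) at $b'$ now shows that
\begin{equation}\label{eq:nogap}
G_j(b')<G_j(b)\qquad\text{whenever }0\le b'<b\text{ and }b\in\operatorname{supp}G_i .
\end{equation}
Hence the two supports have the same positive points. If such a point $b$ had an interval $(b',b)$ outside the supports, \eqref{eq:nogap} would make $b$ a common atom. The supports are bounded, since $b_i\le B_i(1)$, and they are not both $\{0\}$. So both equal $[0,\bar b]$ for some $\bar b>0$.

Let $b\in(0,\bar b]$. Then $b=\sup_{b'<b}B_i(G_j(b'))\le B_i(G_j(b^-))\le B_i(G_j(b))=b$. There is a regular bid below $b$, so $B_i$ is strictly increasing on $[G_j(b^-),1]$. Hence $G_j(b^-)=G_j(b)$.
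\end{proof}

\emph{Proof of (i)--(iii).} Part (i) is contained in Lemma~\ref{lem:struct}. Since $G_j$ is strictly increasing on $[0,\bar b]$, the number $\delta G_j(b)$ is a kink of $P_i$ for at most countably many bids, and the positive ones among them form a $G_i$-null set. For almost every other positive bid, Lemma~\ref{lem:key}(ii) gives \eqref{eq:belief} and \eqref{eq:bid}.

For (iii), let $u$ and $\hat u$ be the profiles after a higher and a lower bid. Then $u\ge\hat u$ on $(0,T(u))$. Fix $y>0$ and let $S=\Leb\{u>y\}$. If $S=T(u)$, then $\mu_u((y,\bar v])=1$. If $S<T(u)$, then $\hat u\le y$ beyond $S$, so $\mu_{\hat u}((y,\bar v])\le\int_0^S\hat u\le\int_0^Su=\mu_u((y,\bar v])$. This proves (iii).

Existence follows from the next two lemmas.

\begin{lemma}\label{lem:lift}
Every weak equilibrium gives an equilibrium with the same joint distributions of value and first-round bid. The construction preserves symmetry.
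\end{lemma}
\begin{proof}
We first make $u_i$ a function of $b_i$. Label the bidders so that $t_0:=T(a_1)\le T(a_2)$. By Lemmas~\ref{lem:key}(ii) and~\ref{lem:struct}, the restriction of each $u_i$ to $(0,t_0)$ is a function of $b_i$. Since $a_1=\E u_1$, the profile $u_1$ almost surely vanishes beyond $t_0$, so it is already a function of $b_1$. The same holds for $u_2$ if $T(a_2)=t_0$, and in particular in the symmetric case.

Otherwise, replace $u_2$ by the profile of $\E[\mu_{u_2}\mid b_2]$. By \eqref{eq:S}, the restriction of a profile to $(0,t_0)$ determines, and is determined by, the function $\min\{S_\mu,t_0\}$. As $S_\mu$ is linear in $\mu$, averaging measures that share this function leaves it unchanged. So $u_2$ does not change on $(0,t_0)$. If one of two full profiles $u,\tilde u$ vanishes beyond $t_0$, then
\[
\int_0^\infty(v-u)^+\tilde u=\int_0^{t_0}(v-u)^+\tilde u+v\Big(1-\int_0^{t_0}\tilde u\Big).
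\]
Thus the replacement changes neither bidder's payoff function at the realized triples. These triples remain tight, and (W1) is preserved.

Recompute $a_i$, $B_i$ and $u^*_z$ after this replacement. Tightness gives $B_i(G_j(b))=b$ for $G_i$-almost every $b$. Both $B_i$ and $G_j$ are continuous, the latter as a function on $[0,\infty)$. So the equality holds on $[0,\bar b]$, and $B_i(G_j(b))\le b$ for all $b\ge0$.

Let bidder $i$'s value and bid have the joint distribution $\E[\mu_{u_i}(dv)\,\one\{b_i\in db\}]$. On a set of bids of full $G_i$-measure, use the tight profile as the belief. At each remaining bid $b$, put $z=G_j(b)$ and use the belief
\[
\mu_{u_z^*}+\Big(1-\int u^*_z\Big)F_i .
\]
This is a probability measure on $K_i\setminus\{0\}$, and its profile is at least $u_z^*$. The bid wins with probability at most $z$, and $b\ge B_i(z)$. So it gives each $v\in K_i$ at most $\pi(v;B_i(z),z,u_z^*)\le\Pi_i(v)$. Hence no bid gives more than $\Pi_i$. Ties have probability zero, so the prescribed bid $b_i$ wins with probability $G_j(b_i)=z_i$, and almost surely it gives $\Pi_i$. Second-round play is supplied by Lemma~\ref{lem:static}.
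\end{proof}

\begin{lemma}\label{lem:exist}
A weak equilibrium exists. It can be chosen symmetric if $F_1=F_2$.
\end{lemma}
\begin{proof}
Fix $M>(1+\delta)\bar v$. For $k\ge2$, restrict first-round bids to the grid $\{0,M/k,\dots,M\}$, and require every type to use every grid bid with probability at least $k^{-2}$. Bidder $i$'s strategies $\sigma_i(b\mid v)$ form a convex, weakly compact and metrizable subset of $L^2(F_i)^{k+1}$. Bayes's rule defines a belief $\mu$ after each grid bid. For each $y>0$, the number $S_\mu(y)$ is weakly continuous in $\sigma_i$, so the profile of $\mu$ is continuous in $\sigma_i$. By Lemma~\ref{lem:top}, the payoffs $\pi_i^\sigma(v,b)$ given by \eqref{eq:pi} are continuous in $\sigma=(\sigma_1,\sigma_2)$, uniformly in $v$.

Map $\sigma$ to the set of pairs $(\sigma_1',\sigma_2')$ in which $\sigma_i'$ maximizes $\int\sum_b\sigma'_i(b\mid v)\,\pi_i^\sigma(v,b)\,dF_i(v)$. This correspondence has nonempty convex values and a closed graph. It has a fixed point by the theorem of \citet{glicksberg}. If $F_1=F_2$, apply the theorem to pairs with $\sigma_1=\sigma_2$.

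At the fixed point, let $(b_i^k,z_i^k,u_i^k)$ be the induced random triple, and let $\Pi_i^k(v)=\max_b\pi_i^\sigma(v,b)$ for $v\in[0,\bar v]$. These functions are nonnegative, vanish at zero, and are $(1+\delta)$-Lipschitz. Every grid bid gives a triple that is deterring for $\Pi_i^k$. Suboptimal bids receive only the minimum probability, so
\begin{equation}\label{eq:regret}
\E\int\big[\Pi_i^k(v)-\pi(v;b_i^k,z_i^k,u_i^k)\big]\,\mu_{u_i^k}(dv)\longrightarrow0 ,
\end{equation}
where $\pi$ is computed with $a_j^k=\E u_j^k$.

Pass to a subsequence along which $\Pi_i^k\to\Pi_i$ uniformly and the triples converge in distribution on the compact space $[0,M]\times[0,1]\times\mathcal U$. By Skorokhod's representation, we may assume that they converge almost surely to independent limits $(b_i,z_i,u_i)$. We check the four conditions.

(W1). The identity $\E\int g\,d\mu_{u_i^k}=\int g\,dF_i$ passes to the limit for the functions $g$ of Lemma~\ref{lem:top}. Since $F_i(0)=0$, this gives (W1). Consequently $\mu_{u_i}$ is almost surely a probability measure on $K_i$, and $a_i^k$ converges to the full profile $a_i=\E u_i$.

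(W2). The limit triple is deterring by Lemma~\ref{lem:top}. The integrand in \eqref{eq:regret} is nonnegative. Multiply it by a function $g$ as above with $0\le g\le1$, and pass to the limit. This gives $\E\int g\,(\Pi_i-\pi)\,d\mu_{u_i}=0$. Letting $g$ increase to one on $(0,\bar v]$ proves tightness. Also $z_i^k\le G_j^k(b_i^k)$, and weak convergence gives $\limsup G_j^k(b_i^k)\le G_j(b_i)$.

(W3). Let $b<b'<M$, and choose grid bids converging to $b'$. The lower limit of their winning probabilities is at least $G_j(b)$. Their triples have a deterring limit point, so $b'\ge B_i(G_j(b))$. Let $b'\downarrow b$. For $b\ge M$, use $B_i\le P_i(1+\delta)\le(1+\delta)\bar v$.

(W4). This holds for every $k$, and hence in the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sym}}\label{app:sym}

\emph{From an equilibrium to a solution.} In a symmetric equilibrium $G$ has no atom at zero, by Theorem~\ref{th:main}(i). So $G$ is a homeomorphism from $[0,\bar b]$ to $[0,1]$. Its inverse is $B$, by Lemma~\ref{lem:struct}, and $Z=G(b)$ is uniform. The opponent's average profile $a$ is also the bidder's own, so $T(u)\le\bar T$ almost surely. Lemma~\ref{lem:key}(ii) then gives $u=u_Z^*$.

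Put $\xi(z)=x(\tau(z))$. This function is nondecreasing, and it is below one because $\tau(z)\ge1/\bar v$. For almost every $s<\bar T$,
\[
a(s)=\int_0^1u^*_z(s)\,dz=A(x(s)).
\]
As $A$ is nondecreasing, it is positive on $(0,1]$. Let $X=x(s)$, where $s$ is the bidder's position. Given $Z=z$, the position has density $u_z^*$, and $dx=-a(s)\,ds$. So $(Z,X)$ has density $c$, and the value is $u^*_Z(s)=V(\delta Z+X)$. This proves (C1) and (C2).

Positivity of $A$ on $(0,1]$ forces $\xi(0^+)=0$. Hence $\omega(0)=\omega(0^+)=0$ and $P(0)=B(0)=0$. By Lemma~\ref{lem:key}(ii), $V>0$ on $(0,\infty)$. So $\omega=P^{-1}\circ B$ is continuous, and so is $\xi$. The first-round bid is $B(Z)=\int_0^{\omega(Z)}V$. The second-round bid and the identity of the winner follow from Lemma~\ref{lem:static}(i) after the substitution $x=x(s)$.

\emph{From a solution to an equilibrium.} Given a solution, let $x(\cdot)$ be the inverse of $x\mapsto\int_x^1dt/A(t)$, extended by zero. Put $a(s)=A(x(s))$ where $x(s)>0$, and $a(s)=0$ elsewhere. Then $a$ is a full profile with tail integral $x$. Define
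\begin{align*}
u_z(s)&=V(\delta z+x(s))\,\one\{x(s)>\xi(z)\},&P_0(w)&=\int_0^wV,\\
\Pi(v)&=\max_{0\le w\le1+\delta}\{vw-P_0(w)\},&b(z)&=P_0(\delta z+\xi(z)).
\end{align*}
By (C1), $u_z$ is a full profile for almost every $z$. For uniform $Z$ we have $\E u_Z=a$ by \eqref{eq:copula}, and $\E\mu_{u_Z}=F$ by (C2). Moreover,
\[
b(z)+\int_s^\infty u_za=P_0\big(\delta z+\max\{x(s),\xi(z)\}\big).
\]
By \eqref{eq:pi}, $\pi(v;b(z),z,u_z)\le\Pi(v)$ for all $v$. Equality holds at $v=u_z(s)>0$, since this $v$ is a subgradient of $P_0$ at $\delta z+x(s)$. So the triple is tight for almost every $z$.

By Lemma~\ref{lem:key}(ii), $b(z)=B(z)$ almost everywhere and $B$ is strictly increasing on $(0,1]$. Since $\xi(0^+)=0$ and $B$ is continuous, $B(0)=0$. Hence the distribution $G$ of $b(Z)$ is the inverse of $B$ on $[0,B(1)]$. Two independent copies of $(b(Z),Z,u_Z)$ therefore satisfy (W1)--(W4). Lemma~\ref{lem:lift} gives a symmetric equilibrium with these bids and, almost surely, these beliefs. \qed

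\subsection{Proof of Proposition~\ref{pr:wins}}\label{app:wins}

(i) A bidder who wins both rounds has the higher $Z$ and the higher $X$. He therefore has the higher $\delta Z+X$, and $V$ is nondecreasing.

(ii) The density $c$ is positive on the open set $\Omega=\{0<z<1,\ \xi(z)<x<1\}$. Since $F$ is not a point mass, there is $w_*\in(0,1+\delta)$ such that $V(w)<V(w')$ whenever $w<w_*<w'$. The set $\Omega$ is connected, and $\delta z+x$ takes values on it arbitrarily close to $0$ and to $1+\delta$. So the line $\delta z+x=w_*$ contains two points $(z_1,x_1),(z_2,x_2)$ of $\Omega$ with $z_1<z_2$ and $x_1>x_2$. With positive probability, bidder 1 draws a point near the first and above the line, while bidder 2 draws a point near the second and below the line. Then the weaker bidder wins round one. Exchanging ``above'' and ``below'' makes the weaker bidder win round two.

(iii) Parts (i) and (ii) give $q>0$. For almost every $z$,
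\[
\Pr(X>x\mid Z=z)=\min\Big\{1,\int_x^1\frac{V(\delta z+t)}{A(t)}\,dt\Big\},
\]
which is nondecreasing in $z$. So, conditional on $Z=z>\tilde z=\tilde Z$, the variables $X$ and $\tilde X$ are independent, atomless and stochastically ordered. The conditional probability of $X<\tilde X$ is thus at most $1/2$, with equality only if the two distributions coincide. If $q=1/2$, it follows that $c=1$ almost everywhere. Then $V(\delta z+x)=A(x)$ almost everywhere, so $V$ is constant on $(0,1+\delta)$ and $F$ is a point mass. Hence $q<1/2$.

For the lower bound, almost every equilibrium profile is at least $\min K$ on $(0,1/\max K)$. So a bidder's position can be generated by drawing it, with probability $\rho$ and independently of $Z$, from the uniform distribution on this interval. With probability $\rho^2$ both positions are drawn in this way. In that event the rounds have different winners with probability $1/2$. \qed

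\subsection{Proof of Theorem~\ref{th:elim}}\label{app:elim}

Let $z$ be the probability that a bid wins its group. The other finalist comes from an independent group, and his average profile is $a=n\E[zu]$. By Lemma~\ref{lem:static}, the payoff \eqref{eq:pi} is replaced by
\[
\pi(v;b,z,u)=z\int_0^\infty(v-u)^+a-b .
\]
Define deterring and tight triples with this payoff. Define $\tau,\omega,u_z^*,B$ as before, with $zx(s)$ in place of $\delta z+x(s)$. Thus $\omega(z)=z\,x(\tau(z))$.

\emph{Step 1: cheapest deterrence.} Fix $z>0$ and divide $\pi$, $b$ and $\Pi$ by $z$. This gives the setting of Lemma~\ref{lem:key} with first-round winning probability zero, with $P(z\,\cdot)/z$ in place of $P$, and with $V(z\,\cdot)$ in place of $V$. So all assertions of that lemma that concern a single $z>0$ carry over. For $z=0$, a triple is deterring exactly when $b\ge P(0)=B(0)$. Monotonicity and continuity of $B$ follow as in Appendix~\ref{app:key}, using $0\le\omega(z)\le z$ at $z=0$.

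Only strict monotonicity needs a new argument. Let $(b,z,u)$ be tight, with $z>0$ and $T(u)\le\bar T$, so that $u=u_z^*$. We claim that either $B$ is strictly increasing on $[z,1]$ or $\mu_u$ is the point mass at $V(0)$.

If $\tau(z')<\bar T$ for all $z'>z$, then $\omega$ is strictly increasing on $[z,1]$. So is $B$, because $V>0$ on $(\omega(z),\infty)$. Otherwise $\tau(z')=\tau(z)=\bar T$ for some $z'>z$, and
\[
\int_0^{\bar T}V(z'x(s))\,ds\le1=\int_0^{\bar T}V(zx(s))\,ds .
\]
Then $V$ is constant on $[zx,z'x]$ for almost every $x\in(0,1)$. The interiors of these intervals cover $(0,z')$, so $V$ is constant on $(0,z')$. By right-continuity the constant is $V(0)$. This proves the claim.

\emph{Step 2: structure.} A weak equilibrium now consists of $\Pi$ and one random triple $(b,z,u)$, with $b\ge0$ distributed according to $G$ and with $a=n\E[zu]$, such that:
\begin{itemize}
\item $\E\mu_u=F$ and $\E z=1/n$;
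\item almost surely, the triple is tight and $0<z\le G(b)^{n-1}$;
\item $B(G(b')^{n-1})\le b'$ for all $b'\ge0$.
\end{itemize}
A symmetric equilibrium gives a weak one as in Appendix~\ref{app:main}. To see that $z>0$, note that uniform tie-breaking gives $z\ge G(b)^{n-1}/n$, and that $\Pr(G(b)\le t)\le t$. Hence
\begin{equation}\label{eq:zpos}
\Pr(z<\varepsilon)\le(n\varepsilon)^{1/(n-1)}\qquad\text{for all }\varepsilon>0 .
\end{equation}

In a weak equilibrium, $z>0$ and $a=n\E[zu]$ imply $T(u)\le\bar T$ almost surely. Since $F$ is atomless, $\mu_u$ is almost surely not the point mass at $V(0)$. By Step~1, $B$ is almost surely strictly increasing on $[z,1]$. As in Lemma~\ref{lem:struct}, it follows that $z=G(b)^{n-1}$ almost surely. Then $\E\,G(b)^{n-1}=1/n$, which forces $G$ to be atomless.

The argument for \eqref{eq:nogap} shows that $b=B(G(b)^{n-1})$ on the support of $G$, and that $G(b')<G(b)$ whenever $0\le b'<b$ and $b$ is in the support. So the support is an interval $[0,\bar b]$, and $P(0)=B(0)=0$.

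Put $Y=G(b)$, $\xi(y)=x(\tau(y^{n-1}))$ and $X=x(s)$, where $s$ is the position. Since $u=u^*_{Y^{n-1}}$, we have $a(s)=A(x(s))$ for almost every $s<\bar T$. The change of variable in Appendix~\ref{app:sym} gives the stated density, value and bid. The statement about randomization follows as in Corollary~\ref{cor:mix}, with $Y^{n-1}X$ in place of $\delta Z+X$.

\emph{Step 3: existence.} Apply the proof of Lemma~\ref{lem:exist} to symmetric strategies, with the new payoff and with $a^k=n\E[z^ku^k]$. This is a full profile that depends continuously on the strategy. The identity $\E z^k=1/n$ and the bound \eqref{eq:zpos} hold on every grid and pass to the limit. In particular $z>0$ almost surely, and the limit $a=n\E[zu]$ is full. A grid bid $b$ wins its group with probability between $G^k(b^-)^{n-1}$ and $G^k(b)^{n-1}$. So the verifications of (W1)--(W3) apply with $G^{n-1}$ in place of $G_j$, and the limit is a weak equilibrium.

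By Step~2, its profile is already a function of the bid. Assign beliefs to the remaining bids as in Lemma~\ref{lem:lift}, with $z=G(b)^{n-1}$. No bid then gives more than $\Pi$, and the prescribed bids almost surely give $\Pi$. This is a symmetric equilibrium. \qed

\end{document}
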